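# Differential Galois Groups of Irregular Hypergeometric Systems Associated to Laurent Polynomials

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $A$ be an integer $d\times n$ matrix whose columns $a_1,\dots,a_n$ generate $\mathbf Z^d$, $d\ge1$. Put $\partial_i=\partial/\partial x_i$ and $\theta_i=x_i\partial_i$. For $\beta\in\mathbf C^d$, the hypergeometric system $H_A(\beta)$ of [GKZ] is given by the operators
$$\partial^u-\partial^v\quad(u,v\in\mathbf N^n,\ Au=Av),\qquad A\theta-\beta .$$
They annihilate the integrals $\int e^{f}\,t^{-\beta}\,dt/t$, where $f=\sum x_it^{a_i}$. We denote by $V$ the solution space and by $G\subset GL(V)$ the differential Galois group over $K=\mathbf C(x)$. This group governs all algebraic relations among the solutions and their derivatives. We write $G^0$ for its identity component and $G'=[G^0,G^0]$.

Castro-Jiménez and Takayama [CT] computed the slopes of $H_A(\beta)$ for monomial curves and decided its reducibility, as a first step toward understanding the solutions of irregular systems. Slopes, Gevrey solutions and reducibility have since been treated for general $A$ ([SW1], [F], [SW2]). Much less is known about $G$. When $n=d+1$ the system is an ordinary differential equation, and its group was computed in [BBH] and [K1] (see also [M]). The analogous monodromy groups of exponential sums are known for particular supports, for instance those containing all monomials of low degree [K2], sparse polynomials in one variable [KT], and the family of [E].

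In this article we assume that the origin is an interior point of $\Delta=\mathrm{conv}(a_1,\dots,a_n)$. The dimension and the number of monomials are arbitrary. The system is then irregular of rank $N=d!\,\mathrm{vol}(\Delta)$ [A]. We also assume that $A$ is *indecomposable*: its columns cannot be divided into two nonempty sets spanning complementary subspaces. Otherwise the system is an exterior tensor product of smaller ones. We call $A$ *odd* if $f(\varepsilon t)=-f(t)$ for some $\varepsilon\in\{\pm1\}^d$.

We prove that, **for every $\beta$, either $V$ is induced from a proper subgroup of finite index, or $G'$ is $SL_N$, $Sp_N$ or $SO_N$ in its standard representation** (Theorem 4.1). For $\beta\in\mathbf Z^d$ the first case never occurs, and
$$G'=\begin{cases}SL_N& A\text{ not odd},\\ Sp_N& A\text{ odd and }d\text{ odd},\\ SO_N& A\text{ odd and }d\text{ even}\end{cases}$$
(Theorem 5.1). This gives the group $G'$ of the quantum differential equation of every toric Fano manifold. When each facet of $\Delta$ contains exactly $d$ columns, we determine all $\beta$ for which $V$ is induced, and show that only classical groups occur for these too (Theorem 5.4). For other $A$ and non-integral $\beta$, we do not decide which alternative holds.

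The hypothesis on the origin cannot be dropped. It excludes the curves of [CT], among which $A=(1,7)$, $\beta=-1/2$ has group $G_2$ [K1, §2.10].

The proof has two steps. (1) We expand the critical values of $f$ near a positive relation among the $a_i$. An induction on the number of variables shows that they satisfy very few additive relations. (2) The critical values are the weights of a torus of $G$, and a non-standard representation would force too many relations. The use of this torus goes back to Ramis, Katz and Gabber ([K1], [PS]). The passage from transitivity on weights to minuscule representations follows an idea used in [Kr].

## 2. Critical values and the exponential torus

For $\ell\in\mathbf Q^n$ and a set $I$ of indices, put $\ell(I)=\sum_{i\in I}\ell_i$ and $\deg\ell=\sum_i\ell_i$. Our induction requires lattices that need not be saturated.

**Definition 2.1.** A *positive lattice* is a subgroup $L\subset\mathbf Z^n$ containing a vector with all entries positive. It is *connected* if $L_{\mathbf Q}$ is not the direct sum of two nonzero subspaces with disjoint supports. Put $K_L=\mathbf C(x^\ell:\ell\in L)$. A *critical point* of $L$ is a vector $u\in L\otimes\overline{K_L}$ with nonzero entries such that
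$$u^\ell=x^\ell\quad\text{for all }\ell\in L .$$
Its *critical value* is $c=\sum u_i$. We denote the set of critical values by $E(L)$.

The lattice $L=\ker A$ is positive and connected. Its critical points are the vectors $(x_it^{a_i})_i$ with $t$ a critical point of $f$; this is the parametrization of [Kap]. By [Ko] there are $N$ of them. The matrix $A$ is odd exactly when $\deg$ is even on $L$.

**Lemma 2.2.** *The critical points of a positive lattice are finite in number, simple, and permuted transitively by $\mathrm{Gal}(\overline{K_L}/K_L)$. Moreover $u_i=\theta_ic$, so $c$ determines $u$.*

*Proof.* They form the generic fibre of the map $u\mapsto(\ell\mapsto u^\ell)$ from an open subset of $L_{\mathbf C}$ to $\mathrm{Hom}(L,\mathbf C^*)$. Its logarithmic Jacobian is the quadratic form $\sum\ell_i^2/u_i$, which is definite when $u$ is positive. So the map is generically étale with irreducible source. Applying $\theta_j$ to the equations gives $\sum_i\ell_i\,\theta_ju_i/u_i=\ell_j$. Now take $\ell=u$. ∎

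For the rest of this section $L=\ker A$ and $E=E(L)$.

**Proposition 2.3.** *The space $V$ has a basis $(\Phi_c)_{c\in E}$ with the following properties.*

1. *For each homomorphism $\chi:\mathbf ZE\to\mathbf C^*$, the map $\Phi_c\mapsto\chi(c)\Phi_c$ belongs to $G$. Here $\mathbf ZE$ is the subgroup of $\overline{K_L}$ generated by $E$.*
2. *For each $\sigma\in\mathrm{Gal}(\overline{K_L}/K_L)$, some element of $G$ sends every line $\mathbf C\Phi_c$ to $\mathbf C\Phi_{\sigma c}$.*

*Proof.* Let $K_0\subset K$ be the field of functions of degree zero, and put $\widehat K=\overline{K_0}((x_1^{-1}))$. Then $E\subset x_1\overline{K_0}$. The stationary phase expansion at a critical point $t$ with value $c$ is a formal solution
$$\Phi_c=e^{c}\,t^{-\beta}x_1^{-d/2}\varphi_c,\qquad 0\neq\varphi_c\in\widehat K$$
(see [ET]). These $N$ solutions have distinct exponential factors. So they form a basis in a Picard–Vessiot extension of $\widehat K$, which contains one of $K$.

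Their logarithmic derivatives lie in $\widehat K$. Hence the Galois group over $\widehat K$, a subgroup of $G$, is the diagonal group cut out by the relations $\prod\Phi_c^{m_c}\in\widehat K$. Taking the logarithmic derivative along $\sum\theta_i$ shows that such a relation forces $\sum m_cc=0$. This proves (1).

Since $K_L$ is algebraically closed in $K$, the permutation $\sigma$ of $E$ is induced by an element of $\mathrm{Gal}(\overline{K_0}/K_0)$. This element acts on $\widehat K$ as a differential automorphism over $K$. It extends to the Picard–Vessiot extension, by uniqueness of the latter, and gives (2). ∎

The maps in (1) form a torus $S\subset G^0$ with distinct weights. So every $G^0$-submodule of $V$ is spanned by some of the $\Phi_c$. By (2) and Lemma 2.2, $V$ is irreducible under $G$. Therefore $G^0$ is reductive and
$$V=U_1\oplus\dots\oplus U_h,$$
where the $U_j$ are pairwise non-isomorphic irreducible $G^0$-modules, permuted transitively by $G$. Thus $V$ is induced from the stabilizer of $U_1$, which has index $h$.

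Suppose $h=1$. The centralizer of $S$ in $G^0$ is diagonal, hence a maximal torus. We identify $E$ with the set of weights of $V$. Restriction to $S$ shows that **every rational affine relation among the weights holds among the critical values**. By (2), the Galois group acts transitively on the weights through automorphisms of the root system. All weights therefore have the same length, and $V$ is a minuscule representation of $G'$.

We will use some standard facts on minuscule representations (see [Bo]). Every edge of the weight polytope is a root. The weights on a face are those of an irreducible minuscule representation of a Levi subalgebra. The minuscule representations of simple Lie algebras are the exterior powers for $\mathfrak{sl}_m$, the standard representations of $\mathfrak{sp}_{2m}$ and $\mathfrak{so}_{2m}$, the spin and half-spin representations, and the representations of dimensions $27$ and $56$ of $E_6$ and $E_7$.

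## 3. Expanding critical values by reducing the number of variables

In this section $L$ is a positive lattice of rank $k$. A *positive circuit* is a set $C$ of indices such that $L\cap\mathbf Z^C=\mathbf Z\nu$, with $\nu_i>0$ for $i\in C$. We put
$$\kappa=\deg\nu,\qquad\lambda=\nu/\kappa,\qquad\xi=x^\lambda,\qquad\zeta=\exp(2\pi\sqrt{-1}/\kappa).$$
The vectors $\nu$ generate the extreme rays of the cone $L_{\mathbf R}\cap\mathbf R_{\ge0}^n$, so they span $L_{\mathbf Q}$.

**Lemma 3.1.** *Suppose $L$ is connected and all its positive circuits have $\kappa\le2$. Then the vectors $\nu$ generate $L$, and $\#E(L)\le2$.*

*Proof.* If a circuit has one element, then $n=1$ and $L$ is $\mathbf Z$ or $2\mathbf Z$. Otherwise the circuits are the edges of a connected graph on the indices. An odd cycle would put a coordinate vector in $L_{\mathbf Q}$, so the graph is bipartite. Its edges then generate $\ker(1,\dots,1,-1,\dots,-1)$. This lattice equals $L$ and has two critical values. ∎

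Fix a positive circuit $C$. Choose a total ordering of the group $L_{\mathbf Q}$ that is *adapted to $C$*, meaning that $\ell(C)>0$ implies $\ell>0$. The series $\sum b_\ell x^\ell$ with complex coefficients and reverse well-ordered support form an algebraically closed field. We embed $\overline{K_L}$ in it. The *leading exponent* of a series is its largest one.

For a series $g$, let $\kappa\,s(g)$ be the coefficient of $x^\lambda$. A character $\chi$ of $L_{\mathbf Q}$ acts on series by $x^\ell\mapsto\chi(\ell)x^\ell$. The characters trivial on $L$ act as Galois automorphisms, and they multiply $s$ by an arbitrary $\kappa$-th root of unity.

The flags in the next proof are those that describe tropical discriminants [DFS].

**Lemma 3.2.** *Let $c\in E(L)$. Either its leading exponent is $\lambda$ and $s(c)^\kappa=\prod_{i\in C}\nu_i^{-\nu_i}$, or its leading exponent is larger than $\lambda$ and $s(c)=0$.*

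*Proof.* If $c=\sum b_\ell x^\ell$, then $u=\sum b_\ell x^\ell\,\ell$ by Lemma 2.2. The equation $u^\nu=x^\nu$ shows that the leading exponent is at least $\lambda$, and it gives the value of $s(c)^\kappa$ in the case of equality. It remains to show that $x^\lambda$ can occur only as the leading term.

Let $\ell^1<\dots<\ell^r$ be the leading exponents of the $u_i$. Let $C_j$ be the set of $i$ for which $u_i$ has leading exponent $\ell^j$. The equations give $\ell=\sum_j\ell(C_j)\ell^j$ for all $\ell\in L$, so $r\ge k$. The $u_i$ span a $\mathbf C$-vector space of dimension at most $k$, so $r\le k$. Hence $(\ell^j)$ is the basis of $L_{\mathbf Q}$ dual to the forms $\ell\mapsto\ell(C_j)$.

Let $w_j$ be one of the $u_i$ with $i\in C_j$. Every $u_i$ with $i\in C_j$ is a linear combination of $w_1,\dots,w_j$ in which $w_j$ occurs. So the equations take the form
$$x^{\ell^j}=w_j\cdot(\text{an invertible power series in }w_1/w_2,\dots,w_{k-1}/w_k).\tag{3.1}$$
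Inverting (3.1), we see that all exponents of $c$ lie in $\bigoplus\mathbf Z\ell^j$.

Suppose $x^\lambda$ occurs in $c$. Then the $\lambda(C_j)$ are non-negative integers with sum $1$. So $\lambda=\ell^j$ and $C\subset C_j$ for some $j$. The leading term of $u$ is proportional to $\ell^k$, so $\ell^k$ has support $C_k$. If $j<k$, then $\ell^k(C)=0<\ell^j(C)$, contradicting $\ell^j<\ell^k$. ∎

For each root $s$ of $s^\kappa=\prod\nu_i^{-\nu_i}$, we call $E_s=\{c\in E(L):s(c)=s\}$ a *cluster*. Lemma 3.2 has the following consequence:

> $(*)$ If three terms of a relation $c_1-c_2=c_3-c_4$ in $E(L)$ lie in clusters, then so does the fourth.

If $k=1$, the clusters are single points. Otherwise let $F$ be the complement of $C$, and let $L'$ be the projection of $L$ to $\mathbf Z^F$. It is a positive lattice of rank $k-1$. For $\ell\in L$ with projection $\ell'$, put
$$\tilde\ell=\ell-\ell(C)\lambda,\qquad z^{\ell'}=x^{\tilde\ell}\prod_{i\in C}(s\nu_i)^{-\ell_i}.$$
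Both depend only on $\ell'$. We identify $K_{L'}$ with the field generated by the $z^{\ell'}$. It does not depend on $s$, and $K_L\subset K_{L'}(\xi)$.

**Lemma 3.3.** *Every $c\in E_s$ lies in $\overline{K_{L'}}((\xi^{-1}))$ and has the form*
$$c=\kappa s\xi+c^\circ+O(\xi^{-1}).$$
*The map $c\mapsto c^\circ$ is a bijection from $E_s$ onto the set of critical values of $L'$ in the variables $z$. In particular, all $\kappa$ clusters have the same nonzero size.*

*Proof.* Choose a complement of $\mathbf Z\nu$ in $L$, and write $u=\sigma\xi\nu+\hat u$ accordingly. Here $\hat u$ is a linear function of the projection $u'$ of $u$. The equations become
$$\prod_{i\in C}(\nu_i\sigma+\hat u_i/\xi)^{\nu_i}=1,\qquad (u')^{\ell'}\prod_{i\in C}(\nu_i\sigma+\hat u_i/\xi)^{\ell_i}=x^{\tilde\ell}.$$
At $1/\xi=0$ and $\sigma=s$ they reduce to $(u')^{\ell'}=z^{\ell'}$, whose solutions are simple. By Hensel's lemma each of these lifts uniquely.

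Conversely, let $c\in E_s$. In the proof of Lemma 3.2 we have $C_k=C$, so $\ell^j(C)=0$ for $j<k$. Thus the entries of $u'$ have order zero in $\xi$, and $u$ is one of these lifts. Finally, $u^\nu=x^\nu$ gives $\sum_{i\in C}u_i=\kappa s\xi+O(\xi^{-1})$, so $c^\circ$ is the constant term of $\sum u'_i$. ∎

We may embed $\overline{K_L}$ first in the field of Puiseux series in $\xi^{-1}$ over $\overline{K_{L'}}$, and only then order $L'_{\mathbf Q}$. The clusters do not depend on the second choice, so we will change it freely. Let $\mathcal G_C\subset\mathrm{Gal}(\overline{K_L}/K_L)$ be the subgroup preserving each cluster. The coefficientwise action of $\mathrm{Gal}(\overline{K_{L'}}/K_{L'})$ on the clusters is induced by elements of $\mathcal G_C$.

Next let $D$ be a positive circuit of $L'$, with generator $\ell'$ of degree $e$. Lift $\ell'$ to $\ell\in L$, and put
$$\mu=\tilde\ell/e,\qquad q_i=\tilde\ell_i\ \ (i\in C),\qquad M_2=\sum_{i\in C}\frac{q_i^2}{\nu_i},\qquad M_3=\sum_{i\in C}\frac{q_i^3}{\nu_i^2}.$$
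We call $D$ *coupled* if $M_2\ne0$. Choose the order on $L'_{\mathbf Q}$ adapted to $D$, and let $e\,v(g)$ be the coefficient of $x^\mu$ in a series $g$. By Lemmas 3.2 and 3.3 for $L'$, the nonzero values of $v$ on $E_s$ are the $e$ roots of
$$v^e=b\,s^{-\ell(C)},\tag{3.2}$$
where $b\neq0$ does not depend on $s$. Each of them is taken equally often.

**Lemma 3.4.** *Let $c\in E_s$ and $v=v(c)\neq0$. The coefficients of $x^{2\mu-\lambda}$ and $x^{3\mu-2\lambda}$ in $c$ are*
$$-\frac{M_2}{2}\,\frac{v^2}{s}\qquad\text{and}\qquad\frac{3M_2^2+eM_3}{6e}\,\frac{v^3}{s^2}.$$
*If $D$ is coupled, $e\le2$ and $\kappa$ divides $\ell(C)$, then $3M_2^2+eM_3\neq0$.*

*Proof.* In (3.1) we have $\ell^k=\lambda$ and $\ell^{k-1}=\mu$. The terms of $c$ with exponents in $\mathbf Z\lambda+\mathbf Z\mu$ are obtained by putting $w_1=\dots=w_{k-2}=0$, that is, $u=P\nu+Q\tilde\ell$. Then $c=\kappa P+eQ$. Put $P_0=sx^\lambda$, $Q_0=vx^\mu$ and $y=Q_0/P_0$. Since $\sum q_i=0$, the two remaining equations are
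$$\kappa\log\frac P{P_0}=-\sum\nu_i\log\Big(1+\frac{q_iQ}{\nu_iP}\Big),\qquad e\log\frac Q{Q_0}=-\sum q_i\log\Big(1+\frac{q_iQ}{\nu_iP}\Big).$$
They give $P=P_0(1+O(y^2))$ and
$$Q=Q_0\Big(1-\frac{M_2}{e}\,y+\frac{3M_2^2+eM_3}{2e^2}\,y^2+\cdots\Big).$$
The formulas follow from $Q_0\,\partial c/\partial Q_0=eQ$, which is Lemma 2.2.

If $\kappa$ divides $\ell(C)$, the $q_i$ are integers. Hence $|q_i|/\nu_i\le q_i^2/\nu_i\le M_2$, and so $|M_3|\le M_2^2$. For $e\le2$ this gives $3M_2^2+eM_3\ge M_2^2>0$. ∎

**Example 3.5.** Take $f=2/t+t^2+x_3t$, $C=\{1,2\}$ and $D=\{3\}$. Then $\nu=(2,1,0)$, $q=(1/3,-1/3)$, $M_2=1/6$ and $M_3=-1/36$. The critical value near $t=1$ is $3+x_3-x_3^2/12+x_3^3/108+\cdots$.

**Lemma 3.6.** *Suppose $\kappa\ge3$, $D$ is coupled and $e\ge2$. Put $\omega=\exp(2\pi\sqrt{-1}/e)$. There are no $c_1,c_2\in E_s$ and $c_3,c_4\in E_{\zeta s}$ such that*
$$c_1-c_2=c_3-c_4\quad\text{and}\quad v(c_2)=\omega\,v(c_1)\ne0 .$$

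*Proof.* Suppose they exist, and put $v_j=v(c_j)$. Since $v_3-v_4\neq0$, one of $v_3,v_4$ is nonzero. By $(*)$ for $L'$ both are nonzero. (The argument for $(*)$ uses only leading exponents, so it is unaffected by the dependence of $z$ on $s$.) By (3.2) the four $v_j$ lie on one circle centred at $0$. So $(v_3,v_4)$ is $(v_1,v_2)$ or $(-v_2,-v_1)$.

The coefficients of $x^{2\mu-\lambda}$ give $v_1^2-v_2^2=\pm\zeta^{-1}(v_1^2-v_2^2)$. As $\zeta\ne\pm1$, we get $e=2$, and then $v_3=v_1=-v_2=-v_4$. Now (3.2) shows that $\kappa$ divides $\ell(C)$. By Lemma 3.4, the coefficients of $x^{3\mu-2\lambda}$ give $\zeta^2=1$, a contradiction. ∎

Let $F=F_1\cup\dots\cup F_m$ be the finest partition such that $L'_{\mathbf Q}$ is the direct sum of subspaces supported on the $F_j$. The lattices $L_j=L'\cap\mathbf Z^{F_j}$ are positive and connected, and $K_{L_j}$ is algebraically closed in $K_{L'}$. Put $\pi_j=\sum_{i\in F_j}\theta_i$. By Lemma 2.2, $c^\circ=\sum_j\pi_jc^\circ$, and $c\mapsto\pi_jc^\circ$ maps $E_s$ onto $E(L_j)$, taken in the variables $z$. If $D\subset F_j$, then $v(c)=v(\pi_jc^\circ)$.

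If $L$ is connected, then *every $L_j$ has a coupled positive circuit*. Otherwise $L_{j,\mathbf Q}$, which is spanned by its positive circuits, would be contained in $L_{\mathbf Q}$ and would split off from it. For a positive circuit of $L_j$, the conditions $e=1$, $L_j=\mathbf Z$ and $\#E(L_j)=1$ are equivalent.

**Proposition 3.7.** *Let $L$ be connected, and let $X,Y$ be finite subsets of $\overline{K_L}$.*

1. *Suppose $\kappa\ge3$ and $E_s=X+Y$, with $X$ and $Y$ invariant under $\mathcal G_C$. If $X-X\subset E_{\zeta s}-E_{\zeta s}$, then $X$ is a point.*
2. *If $E(L)=X+Y$ with $X$ and $Y$ Galois invariant, then $X$ or $Y$ is a point.*

*Proof.* We use induction on $k$.

(1) This is trivial for $k=1$. Otherwise translate $X$ and $Y$ so that $X$ has sum zero. Both sets then lie in the $\mathbf Q$-span of $E_s$, so $X^\circ$ and $Y^\circ$ are defined. Suppose $X$ is not a point. By Lemma 3.3, some $\pi_jX^\circ$ is not a point. We have
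$$E(L_j)=\pi_jX^\circ+\pi_jY^\circ,$$
with both summands Galois invariant. By (2) for $L_j$, the set $\pi_jY^\circ$ is a point.

Take a coupled circuit $D$ of $L_j$. It has $e\ge2$. For fixed $y\in Y$, the function $v$ takes on $X+y$ all its values on $E_s$. So there are $p,p'\in X$ with $v(p'+y)=\omega v(p+y)\neq0$. Since $p-p'\in E_{\zeta s}-E_{\zeta s}$, this contradicts Lemma 3.6.

(2) Suppose neither set is a point. Then $\#E(L)\ge3$, and Lemma 3.1 gives a positive circuit with $\kappa\ge3$. The sets $s(X),s(Y)\subset\mathbf C$ are invariant under multiplication by $\zeta$. Their sum consists of the vertices of a regular $\kappa$-gon and possibly $0$. If neither were $\{0\}$, their convex hulls would be $\kappa$-gons with parallel sides, and the sum would contain an interior point of a side. So we may assume $s(X)=\{0\}$. Each cluster is then $X+\{y\in Y:X+y\subset E_s\}$, contradicting (1). ∎

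**Example 3.8.** Galois invariance is needed in (2). For $f=t_2(x_1t_1+x_2+x_3/t_1)+x_4/t_2$, the critical values are $\pm2\sqrt{x_4(x_2\pm2\sqrt{x_1x_3})}$. They form a set $\{\pm p\}+\{\pm y\}$, but the Galois group exchanges the two summands.

The last result of this section will detect self-duality.

**Proposition 3.9.** *Let $L$ be connected with $\#E(L)\ge2$. Let $\chi$ be a character of $L_{\mathbf Q}$ such that $\chi(E(L))=E(L)+r$ for some $r\in K_L$. Then $\chi$ is trivial on $L$.*

*Proof.* The hypothesis depends only on $\chi|_L$. We use induction on $k$. Every positive circuit has $\kappa\ge2$, so the set $s(E(L))$ has centroid $0$. Applying $s$ to the hypothesis gives $s(r)=0$ and $\chi(\nu)=1$. By Lemma 3.1 we may therefore assume that $k\ge2$ and that some circuit has $\kappa\ge3$. Multiplying $\chi$ by a character trivial on $L$, we may assume $\chi(\lambda)=1$. Then $\chi(E_s)=E_s+r$ for every $s$.

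We claim that $\pi_jr^\circ=0$ for all $j$. If $\#E(L_j)\ge2$, this follows from the induction hypothesis. Otherwise $D=F_j$ is a coupled circuit with $e=1$, and $v$ has a single value $v_s\ne0$ on $E_s$. Put $\eta=\chi(\mu)$. By Lemma 3.4, the numbers
$$(\eta-1)v_s,\qquad(\eta^2-1)\frac{v_s^2}{s},\qquad(\eta^3-1)(3M_2^2+M_3)\frac{v_s^3}{s^2}$$
are fixed multiples of coefficients of $r$, so they do not depend on $s$.

Suppose $\eta\neq1$. The first number and (3.2) show that $\kappa$ divides $\ell(C)$. The second shows that $\eta=-1$. The third then gives $\zeta^2=1$, which is false. So $\eta=1$, and the claim follows.

Thus $r^\circ=0$, and $\chi$ permutes the critical values of $L'$. By Lemma 2.2 it permutes the critical points, so it fixes each $z^{\ell'}=(u')^{\ell'}$. Together with $\chi(\lambda)=1$, this shows that $\chi$ is trivial on $L$. ∎

## 4. Computing the Galois group of $H_A(\beta)$

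We return to $L=\ker A$ and $E=E(L)$.

**Theorem 4.1.** *Let $A$ be indecomposable with the origin in the interior of $\Delta$, and let $\beta\in\mathbf C^d$. If $G^0$ is reducible on $V$, then $V$ is induced from a proper subgroup of finite index. Otherwise $G'$ is $SL(V)$, or the symplectic or special orthogonal group of a bilinear form on $V$. The last two cases require $A$ to be odd.*

*Proof.* The first assertion was proved in Section 2. Assume that $G^0$ is irreducible. If $N=2$, then $G'=SL_2$. If $N\ge3$, choose a positive circuit with $\kappa\ge3$, using Lemma 3.1. By Section 2, $s$ extends to an affine map from the weight polytope of $V$ to $\mathbf C$. Its image is a regular $\kappa$-gon. The weights over the side $[s,\zeta s]$ form a face
$$\mathcal F=E_s\cup E_{\zeta s}.$$

*Step 1: $\mathcal F$ is a simplex.* Let $\mathfrak l$ be the semisimple Lie algebra acting faithfully and irreducibly on the corresponding subspace of $V$. The two clusters grade this representation with two levels. Since levels add in a tensor product, exactly one simple ideal of $\mathfrak l$ is graded nontrivially.

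Let $X$ be the set of weights of the remaining ideals, regarded as a subset of $\mathbf QE$. It is a $\mathcal G_C$-invariant summand of both clusters, with invariant complementary summands. By Proposition 3.7(1), it is a point. So $\mathfrak l$ is simple.

The irreducible representations of simple Lie algebras with a two-level grading are the following [D, 1.3.9]:

- (a) the standard representation of $\mathfrak{sl}_m$;
- (b) the standard representation of $\mathfrak{sp}_{2m}$ or $\mathfrak{so}_{2m}$, with levels $W$ and $W^*$;
- (c) $\Lambda^j(\mathbf C\oplus W)$, with levels $\Lambda^{j-1}W$ and $\Lambda^jW$;
- (d) the spin representation of $\mathfrak{so}_{2m+3}$, both levels being the spin representation of $\mathfrak{so}_{2m+1}$;
- (e) a half-spin representation of $\mathfrak{so}_{2m+2}$, the levels being the two half-spin representations of $\mathfrak{so}_{2m}$.

By Lemma 3.3 the two levels have equal dimension. In (c) this forces $\dim W=2j-1$, so the levels are dual to each other. Hence in (b), (c), (d), and in (e) with $m$ odd, $E_{\zeta s}$ is a translate of $\pm E_s$. Proposition 3.7(1) with $X=E_s$ shows that $E_s$ is a point, so we are in case (a). Case (e) with $m=2$ is also a case of (a).

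It remains to exclude (e) with $m\ge4$ even. Since $E_s$ is not a point, there is a coupled circuit $D$ with $e\ge2$. Every root of $\mathfrak{so}_{2m}$ is a difference of two weights in $E_{\zeta s}$. By Lemma 3.6, it is enough to find a root joining two weights of $E_s$ on which $v$ takes values $v_1\ne0$ and $\omega v_1$. If $e\ge3$, take a suitable edge of the face of $E_s$ lying over a side of the $e$-gon.

Let $e=2$. The mean of $v$ on each cluster is zero. So the values of $v/v_1$ are the sums $\pm\eta_1\pm\dots\pm\eta_m$, with an even number of minus signs on $E_s$ and an odd number on $E_{\zeta s}$. On $E_s$ they lie in $\{0,\pm1\}$, so the $\eta_j$ are real. By (3.2) the maximum is $1$ on both clusters. The two maxima differ by $2\min|\eta_j|$, so some $\eta_j$ vanishes. Then all sign patterns of the nonzero $\eta_j$ occur on $E_s$. As there are at most three values, at most two $\eta_j$ are nonzero. Changing two signs therefore leads from the value $1$ to the value $-1$, and this is the required root.

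*Step 2: some root joins at most two pairs of weights.* Let $\alpha$ be an edge of $\mathcal F$ going from $E_s$ to $E_{\zeta s}$. Suppose $c'-c=\alpha$ with $c,c'\in E$. Since $s(\alpha)\ne0$, one of $c,c'$ lies in a cluster, and by $(*)$ both do. So $(s(c),s(c'))$ is $(s,\zeta s)$ or $(-\zeta s,-s)$. Step 1 applies to every side of the polygon, so each possibility accounts for at most one pair.

*Step 3: the group.* The least number of pairs of weights joined by a root is as follows.

| Representation | Least number of pairs |
|---|---|
| $\Lambda^j\mathbf C^m$ | $\binom{m-2}{j-1}$ |
| spin of $\mathfrak{so}_{2m+1}$ | $2^{m-2}$ |
| half-spin of $\mathfrak{so}_{2m}$ | $2^{m-3}$ |
| $27$ of $E_6$, $56$ of $E_7$ | $6$, $12$ |

In a tensor product this number is multiplied by the dimension of the other factors. By Step 2 and the isomorphisms in low rank, one of the following holds:

- $V$ is the standard representation of $\mathfrak{sl}_N$, $\mathfrak{sp}_N$ or $\mathfrak{so}_N$;
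- $V=V_1\otimes\mathbf C^2$, where $V_1$ belongs to a simple ideal and $\dim V_1\ge3$;
- $V$ is the spin representation of $\mathfrak{so}_7$.

In the second case the Galois group cannot exchange the two factors, and this contradicts Proposition 3.7(2). In the third case the weight polytope is a cube. Its edge $\alpha$ joins four pairs, contradicting Step 2. So the first case holds.

Finally, suppose $G'$ preserves a nondegenerate bilinear form. Then $-E=E-2\bar c$, where $\bar c\in K_L$ is the mean of $E$. All exponents of a critical value have degree $1$, so $-E=\chi(E)$ for $\chi(\ell)=\exp(\pi\sqrt{-1}\deg\ell)$. By Proposition 3.9, $\deg$ is even on $L$. That is, $A$ is odd. ∎

## 5. Entire solutions and reducibility

We keep the hypotheses of Theorem 4.1 and study the reducibility of $G^0$. For integral parameters it is ruled out by an entire solution. The positive cycle used below is familiar from toric mirror symmetry [I].

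**Theorem 5.1.** *If $\beta\in\mathbf Z^d$, then $G^0$ is irreducible. If $A$ is not odd, then $G'=SL_N$. If $A$ is odd, then $G'=Sp_N$ for odd $d$ and $G'=SO_N$ for even $d$.*

*Proof.* A positive relation among the $a_i$ shows that each $\partial_i$ is invertible modulo the toric equations. These operators shift $\beta$ by the $a_i$, so we may assume $\beta=0$. Let $x$ have generic negative real entries and put $g=-f$. Consider the solutions
$$\varphi(x)=\int_{\mathbf R_{>0}^d}e^{f}\,\frac{dt}t,\qquad\psi(x)=\sum_{j\ge0}\frac{\mathrm{CT}(f^j)}{j!},$$
where CT denotes the constant term in $t$. The second solution is entire.

We first show that $\varphi$ lies in one of the $U_j$. The function $g$ is proper and strictly convex in $\log t$. So it has a single positive critical point, and we let $c$ be the value of $f$ there. Integrating over the level sets of $g$ gives
$$\varphi(\tau x)=\int_{-c}^\infty e^{-\tau w}\rho(w)\,dw .$$
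Here $\rho$ is analytic for $w>-c$. It is a period of the fibres of $g$, so it has regular singularities. Hence $\varphi(\tau x)$ has a regular singularity at $\tau=0$, and it is the Borel sum of a multiple of $\Phi_c$ at $\tau=+\infty$.

The projections onto the $U_j$ commute with $G^0$, so they are given by differential operators with algebraic coefficients. All but one of them kill $\Phi_c$. Borel summation commutes with such operators, so all but one of them kill $\varphi$. Say $\varphi\in U_1$.

Next we compute the highest power of $\log\tau$ in $\varphi(\tau x)$ at $\tau=0$. We have
$$\int_0^\infty\tau^{w-1}\varphi(\tau x)\,d\tau=\Gamma(w)\int_{\mathbf R_{>0}^d} g^{-w}\,\frac{dt}t .$$
Subdivide the normal fan of $\Delta$ into unimodular cones. On each cone there are monomial coordinates $y\in(0,1]^d$ with $g=y^{-m}P(y)$, where all $m_i>0$ and $P$ is a polynomial that is positive on $[0,1]^d$. The integral $\int y^{wm}P^{-w}dy/y$ has poles of order at most $d$. For $j\in\mathbf N$, its coefficient of $(w+j)^{-d}$ is $\mathrm{CT}(g^j)/(m_1\cdots m_d)$.

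Thus poles of order $d+1$ occur only at the poles of $\Gamma(w)$. The highest power of the logarithm is $(\log\tau)^d$, and its coefficient is a nonzero constant times $\psi(\tau x)$.

Let $\mathcal N$ be the logarithm of the unipotent part of the monodromy around $\tau=0$. We have shown that $\mathcal N^d\varphi$ is a nonzero multiple of $\psi$. Since $\mathcal N\in\mathrm{Lie}\,G$, we get $\psi\in U_1$. The monodromy group fixes $\psi$, so it preserves $U_1$. It also maps onto $G/G^0$, which permutes the $U_j$ transitively. Hence $V=U_1$.

If $A$ is not odd, Theorem 4.1 finishes the proof. Suppose $f(\varepsilon t)=-f(t)$. The system $H_A(0)$ is the twisted de Rham cohomology of $f$ in degree $d$, and the cup product makes it dual to that of $-f$ ([DS], [RS]). Composing with the involution $t\mapsto\varepsilon t$ gives a nondegenerate $G$-invariant form on $V$ with symmetry $(-1)^d$. By Schur's lemma it is the only $G'$-invariant form up to scalars, and Theorem 4.1 gives the result. ∎

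**Example 5.2.** Let $Z$ be a toric Fano manifold that is not a product, and let the $a_i$ be the primitive generators of the rays of its fan. The small quantum connection of $Z$ is $H_A(0)$ ([Gi], [I], [RS]), and $N$ is the Euler characteristic of $Z$. The matrix $A$ is odd exactly when $c_1(Z)$ is divisible by $2$. So $G'=SL_N$ if the Fano index is odd. If the index is even, then $G'$ is $Sp_N$ or $SO_N$ according as $\dim Z$ is odd or even.

**Example 5.3.** For the Laurent polynomial of Example 3.8 and $\beta=0$, we get $G'=SO_4$. Its two simple factors correspond to the two summands found there.

We now let $\beta$ be arbitrary. If every facet of $\Delta$ contains exactly $d$ columns, then $f$ is nondegenerate for all $x\in(\mathbf C^*)^n$, and the system has no singular point in this torus [A].

**Theorem 5.4.** *Suppose $H_A(\beta)$ has no singular point in $(\mathbf C^*)^n$. Let $Z_\beta$ be the zero divisor of $\prod_i\sin\pi w_i$ on the affine space $\{w\in\mathbf C^n:Aw=\beta\}$. Then $G^0$ is reducible if and only if $Z_\beta$ is invariant under a translation $\delta\in L_{\mathbf C}\setminus L$. In all cases, $G'$ acts on each $U_j$ as $SL(U_j)$, $Sp(U_j)$ or $SO(U_j)$.*

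*Proof.* We use the Mellin transform as in [LS]. After division by a monomial, the system descends to a $D$-module $\mathcal H$ on the torus $\mathrm{Hom}(L,\mathbf C^*)$. It is simple, because $H_A(\beta)$ is the Fourier transform of a rank one connection on the closed torus orbit $\{(t^{a_i})\}$.

Tensoring $\mathcal H$ with the field of rational functions in the $\theta_i$ gives the rank one difference module attached to
$$\gamma(w)=\prod_i\Gamma(w_i+1)^{-1}.$$
The simple module $\mathcal H$ embeds in this difference module. It is the only simple submodule, since any two nonzero submodules meet. So $\gamma$ determines $\mathcal H$.

Consequently $\mathcal H\simeq x^\delta\mathcal H$ if and only if $\gamma(w+\delta)/\gamma(w)$ is a rational function times an $L$-periodic one. By positivity, no two of the forms $w_i$ are negatively proportional on $L$. So, along each family of parallel hyperplanes, the divisor of $\gamma$ agrees with $Z_\beta$ far in one direction and vanishes far in the other. The condition therefore implies that $Z_\beta$ is $\delta$-invariant. The converse follows from Gauss's multiplication formula.

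The stabilizer $\widetilde L$ of $Z_\beta$ is a lattice containing $L$ with finite index. Since $\mathcal H$ is nonsingular, the $U_j$ define a finite étale covering of the torus, which is an isogeny. So $h>1$ if and only if $\mathcal H\simeq x^\delta\mathcal H$ for some $\delta\in L_{\mathbf Q}\setminus L$. This proves the criterion.

Gauss's formula also rewrites $\gamma$, up to a rational and an exponential factor, as $\prod_j\Gamma(\tilde w_j+1)^{-1}$. Here the $\tilde w_j$ are affine forms whose linear parts are primitive on $\widetilde L$ and have the same directions as the $w_i$. These linear parts embed $\widetilde L$ as a connected positive lattice. It is saturated, because $\widetilde L$ is the full stabilizer of $Z_\beta$.

Let $\widetilde{\mathcal H}$ be the corresponding module on $\mathrm{Hom}(\widetilde L,\mathbf C^*)$, translated to account for the exponential factor. Its translates by the kernel of the isogeny have distinct Mellin transforms, so its direct image is simple. That direct image has the same Mellin transform as $\mathcal H$, so it equals $\mathcal H$. In particular $\widetilde{\mathcal H}$ is nonsingular. By the criterion, the identity component of its Galois group is irreducible. The $U_j$ are the solution spaces of its translates. Either they have dimension one, or Theorem 4.1 applies to them. ∎

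**Example 5.5.** Consider a monomial curve $A=(a_1,\dots,a_n)$ with nonzero coprime entries $a_1<\dots<a_n$ and $a_1<0<a_n$. If $n\ge3$, no two forms $w_i$ are parallel on $L$, so the stabilizer of $Z_\beta$ is $L$. Hence $G^0$ is irreducible for every $\beta$, and $G'=SL_{a_n-a_1}$ as soon as some $a_i$ is even. For $A=(-1,1)$, the criterion gives reducibility exactly when $\beta\in\frac12+\mathbf Z$. These are the elementary Bessel functions.

## References

[A] A. Adolphson, Hypergeometric functions and rings generated by monomials, *Duke Math. J.* 73 (1994).

[BBH] F. Beukers, W. D. Brownawell, G. Heckman, Siegel normality, *Ann. of Math.* 127 (1988).

[Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitre VIII, §7.

[CT] F. J. Castro-Jiménez, N. Takayama, Slopes of a hypergeometric system associated to a monomial curve, arXiv:math/0107046.

[D] P. Deligne, Variétés de Shimura: interprétation modulaire, et techniques de construction de modèles canoniques, *Proc. Sympos. Pure Math.* 33, part 2 (1979).

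[DFS] A. Dickenstein, E. M. Feichtner, B. Sturmfels, Tropical discriminants, *J. Amer. Math. Soc.* 20 (2007).

[DS] A. Douai, C. Sabbah, Gauss–Manin systems, Brieskorn lattices and Frobenius structures I, *Ann. Inst. Fourier* 53 (2003).

[E] H. Ebadi, Moments and large geometric monodromy for linearly constrained Kloosterman families, arXiv:2610.04099.

[ET] A. Esterov, K. Takeuchi, Confluent A-hypergeometric functions and rapid decay homology cycles, *Amer. J. Math.* 137 (2015).

[F] M.-C. Fernández-Fernández, Irregular hypergeometric D-modules, *Adv. Math.* 224 (2010).

[Gi] A. Givental, A mirror theorem for toric complete intersections, *Progr. Math.* 160 (1998).

[GKZ] I. M. Gel'fand, M. M. Kapranov, A. V. Zelevinsky, Hypergeometric functions and toric varieties, *Funct. Anal. Appl.* 23 (1989).

[I] H. Iritani, An integral structure in quantum cohomology and mirror symmetry for toric orbifolds, *Adv. Math.* 222 (2009).

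[K1] N. M. Katz, *Exponential Sums and Differential Equations*, Ann. of Math. Studies 124 (1990).

[K2] N. M. Katz, *Moments, Monodromy, and Perversity*, Ann. of Math. Studies 159 (2005).

[Kap] M. M. Kapranov, A characterization of A-discriminantal hypersurfaces in terms of the logarithmic Gauss map, *Math. Ann.* 290 (1991).

[Ko] A. G. Kouchnirenko, Polyèdres de Newton et nombres de Milnor, *Invent. Math.* 32 (1976).

[Kr] T. Krämer, Characteristic cycles and the microlocal geometry of the Gauss map I, *Ann. Sci. Éc. Norm. Supér.* 55 (2022).

[KT] N. M. Katz, P. H. Tiep, Moments, exponential sums, and monodromy groups, web.math.princeton.edu/~nmk/kt24_70.pdf.

[LS] F. Loeser, C. Sabbah, Équations aux différences finies et déterminants d'intégrales de fonctions multiformes, *Comment. Math. Helv.* 66 (1991).

[M] C. Mitschi, Differential Galois groups of confluent generalized hypergeometric equations: an approach using Stokes multipliers, *Pacific J. Math.* 176 (1996).

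[PS] M. van der Put, M. F. Singer, *Galois Theory of Linear Differential Equations*, Springer (2003).

[RS] T. Reichelt, C. Sevenheck, Logarithmic Frobenius manifolds, hypergeometric systems and quantum D-modules, *J. Algebraic Geom.* 24 (2015).

[SW1] M. Schulze, U. Walther, Irregularity of hypergeometric systems via slopes along coordinate subspaces, *Duke Math. J.* 142 (2008).

[SW2] M. Schulze, U. Walther, Resonance equals reducibility for A-hypergeometric systems, *Algebra Number Theory* 6 (2012).
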